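\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hp}[thm]{Hypotheses}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}(\Omega)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dw}{\mathbf{d}_1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dm}[1]{\frac{\delta #1}{\delta m}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\Dual}[2]{\Big\langle #1,#2\Big\rangle}

\begin{document}

\title[The Master Equation with Neumann conditions]{The Master Equation with Neumann conditions via the implicit function theorem}
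\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ricciardi's theorem that the Master Equation of monotone Mean Field Games in a bounded domain, with Neumann conditions in space and in measure, has a unique classical solution. The Mean Field Games system is written as a fixed point problem for the value function alone, and one monotonicity computation shows that its linearization is invertible. Existence, uniqueness and differentiability in the initial measure then all follow from the implicit function theorem. No regularity theory for the Fokker--Planck equation is needed, and the hypotheses are slightly weaker than the original ones.
\end{abstract}

\maketitle

\section{Introduction}

Mean Field Games were proposed by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} as a model for Nash equilibria among very many interchangeable players. An equilibrium consists of a value function $u$ and a flow of probability measures $m$. If the players start at time $t_0$ with law $m_0$ and are reflected at the boundary of a bounded domain $\Omega\subset\R^d$, this pair solves
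\begin{equation}\label{mfg}
\begin{cases}
-\partial_tu-\tr(aD^2u)+H(x,Du)=F(x,m(t)),\\
\partial_tm-\operatorname{div}\big(aDm+m(H_p(x,Du)+\tilde b)\big)=0,\\
m(t_0)=m_0,\qquad u(T)=G(\cdot,m(T)),\\
aDu\cdot\nu=0,\qquad\big(aDm+m(H_p(x,Du)+\tilde b)\big)\cdot\nu=0\quad\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $a=a(x)$ is the diffusion matrix, $\tilde b_i=\sum_j\partial_ja_{ji}$, and $\nu$ is the outward normal.

Lions \cite{Lions} observed that, when such a system is uniquely solvable, the function
\begin{equation}\label{defU}
U(t_0,x,m_0):=u(t_0,x)
\end{equation}
should satisfy a closed equation, the \emph{Master Equation}. For \eqref{mfg} it is posed in $(0,T)\times\Omega\times\cP$ and reads
\begin{equation}\label{master}
\left\{
\begin{aligned}
&-\partial_tU-\tr(a(x)D^2_xU)+H(x,D_xU)-\int_\Omega\tr\big(a(y)D_yD_mU(t,x,m,y)\big)\,dm(y)\\
&\qquad+\int_\Omega D_mU(t,x,m,y)\cdot H_p(y,D_xU(t,y,m))\,dm(y)=F(x,m),\\
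&U(T,x,m)=G(x,m),\\
&a(x)D_xU(t,x,m)\cdot\nu(x)=0\qquad\text{for }x\in\partial\Omega,\\
&a(y)D_mU(t,x,m,y)\cdot\nu(y)=0\qquad\text{for }y\in\partial\Omega.
\end{aligned}
\right.
\end{equation}
Its classical solutions are a basic tool for proving the convergence of $N$-player equilibria, see \cite{CDLL,R2}.

For monotone $F$ and $G$, global classical solutions were obtained in the whole space by Chassagneux, Crisan and Delarue \cite{CCD} and on the torus by Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL}. Ricciardi \cite{R} found the last condition in \eqref{master} and proved that this problem is well posed. He follows the scheme of \cite{CDLL}, which has also been adapted to other boundary behaviours and diffusions \cite{DGR,Z,JR}. System \eqref{mfg} is solved by Schauder's theorem, and its uniqueness and Lipschitz dependence on $m_0$ are derived from the Lasry--Lions inequality. The Fokker--Planck equation is then studied in negative H\"older spaces and in $L^p$. This allows one to solve a general linearized system, by Schaefer's theorem and a second monotonicity estimate, and to bound the linearization error. Further arguments give the second derivatives in $y$ and the boundary condition on $D_mU$. Uniqueness for \eqref{master} goes through a nonlinear Fokker--Planck equation.

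The aim of this article is to prove the same theorem without these steps. We rely on four observations.
\begin{enumerate}
\item The flow $m$ need not be an unknown. It is the transpose of a backward evolution which depends analytically on the drift. Thus \eqref{mfg} is a single equation $u=\Phi(u,t_0,m_0)$, with $\Phi$ of class $\cC^1$ in $u$ and $\partial_u\Phi$ compact.
\item Monotonicity is needed only once, to show that $I-\partial_u\Phi$ is injective. The implicit function theorem then shows that the number of solutions is independent of $(t_0,m_0)$, and this number is clearly one for $t_0=T$. It also gives differentiability in $m_0$.
\item If measures are normed by duality with $\cC^{2+\alpha}$ Neumann functions, then $y\mapsto\delta_y$ is of class $\cC^{2+\alpha}$ and satisfies the Neumann condition. The derivative $\dm U$ is the image of this map under a bounded operator, so it inherits both properties.
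\item Any other solution of \eqref{master} can be compared with $U$ along the flows $m$ already constructed, by Gronwall's lemma.
\end{enumerate}
From parabolic theory we use only the $L^q$ estimate, the Schauder estimate and the maximum principle for one linear equation.

Several of these ingredients have a history. The closest work in method is that of Berry, Ley and Silva \cite{BLS} and Berry \cite{Be}. They write stationary and time-dependent systems as equations for the pair $(u,m)$, and invert the differential by the Fredholm alternative at solutions that are stable in the sense of \cite{BC}, with a view to sensitivity and numerical analysis. The implicit function theorem has been applied to Master Equations for short times without diffusion \cite{Bessi} and on finite graphs \cite{GMWZ}. Counting solutions along a connected parameter set is classical \cite[Chapter~3]{AP}, and continuation methods appear in Mean Field Games in \cite{GPV}. Our injectivity proof is a form of the Lasry--Lions computation \cite{LL}. The use of Dirac masses as initial data and the verification of the equation along the flow come from \cite{CDLL,R}. The uniqueness argument is in the spirit of the weak--strong principle in \cite{BLL}.

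Section~\ref{s:main} contains the hypotheses and the theorem. Section~\ref{s:linear} treats the linear equations and Section~\ref{s:mfg} solves \eqref{mfg}. We differentiate $U$ in Section~\ref{s:diff} and conclude in Section~\ref{s:master}.

\section{Notation, Assumptions and Main Result}\label{s:main}

Fix $T>0$ and $\alpha\in(0,1)$. Let $\Omega$ be the closure of a bounded open set with $\cC^{2+\alpha}$ boundary. We put $Q_T=[0,T]\times\Omega$ and $Az=\tr(aD^2z)$.

We write $\cC^r$ for the H\"older space $\cC^r(\Omega)$ and $\norm{\cdot}_r$ for its norm. For a function of $(t,x)$ we set $|f|_r=\sup_t\norm{f(t,\cdot)}_r$. For $r\ge2$ let
\[
\cC^r_N=\{\xi\in\cC^r:\ aD\xi\cdot\nu=0\text{ on }\partial\Omega\},
\]
and let $\norm{\cdot}_{-r}$ be the norm of its dual. Brackets denote duality, in particular integration against a measure. For a function $\psi(x,y)$ and non-integer $r,s$, we denote by $\norm{\psi}_{r,s}$ the norm of $x\mapsto\psi(x,\cdot)$ in $\cC^r(\Omega;\cC^s)$. It is equivalent to the norm of $y\mapsto\psi(\cdot,y)$ in $\cC^s(\Omega;\cC^r)$.

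The set $\cP$ of Borel probability measures on $\Omega$ carries the Wasserstein distance $\dw$, for which it is compact.

\begin{defn}
A map $V:\cP\to\R$ is of class $\cC^1$ if there is a continuous function $\dm V$ on $\cP\times\Omega$, normalized by $\dual{m}{\dm V(m,\cdot)}=0$, such that for all $m,m'\in\cP$
\[
\lim_{\eps\downarrow0}\frac{V(m+\eps(m'-m))-V(m)}{\eps}=\Dual{m'-m}{\dm V(m,\cdot)}.
\]
When it exists, we set $D_mV(m,y)=D_y\dm V(m,y)$.
\end{defn}

Integration along a segment gives
\begin{equation}\label{segment}
V(m')-V(m)=\int_0^1\Dual{m'-m}{\dm V(m+\tau(m'-m),\cdot)}\,d\tau.
\end{equation}

\begin{hp}\label{hyp}
The data satisfy the following conditions.
\begin{itemize}
\item[(i)] $a\in\cC^{1+\alpha}$, and $a(x)\zeta\cdot\zeta\ge\lambda|\zeta|^2$ for some $\lambda>0$ and all $x\in\Omega$, $\zeta\in\R^d$.
\item[(ii)] $H\in\cC^2(\Omega\times\R^d)$, $H_p$ is bounded and $H_{pp}\ge0$.
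\item[(iii)] $F$ and $G$ are monotone: for all $m,m'\in\cP$,
\[
\dual{m'-m}{F(\cdot,m')-F(\cdot,m)}\ge0,\qquad\dual{m'-m}{G(\cdot,m')-G(\cdot,m)}\ge0.
\]
\item[(iv)] $F$ and $G$ are of class $\cC^1$ in $m$ and, uniformly in $m$,
\[
\norm{F(\cdot,m)}_\alpha+\Big\|\dm F(\cdot,m,\cdot)\Big\|_{\alpha,2+\alpha}+\norm{G(\cdot,m)}_{2+\alpha}+\Big\|\dm G(\cdot,m,\cdot)\Big\|_{2+\alpha,2+\alpha}\le C.
\]
\item[(v)] For all $x$ and $m$, the functions $G(\cdot,m)$, $\dm F(x,m,\cdot)$ and $\dm G(x,m,\cdot)$ lie in $\cC^{2+\alpha}_N$.
\end{itemize}
\end{hp}

We use the notion of solution of \cite{CDLL}.

\begin{defn}
A classical solution of \eqref{master} is a function $U$ on $[0,T]\times\Omega\times\cP$, of class $\cC^1$ in $m$, which satisfies \eqref{master} pointwise and for which $U$, $\partial_tU$, $D_xU$, $D_x^2U$, $\dm U$, $D_mU$ and $D_yD_mU$ are continuous in all their arguments.
\end{defn}

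\begin{thm}\label{main}
Under Hypotheses \ref{hyp}, problem \eqref{master} has exactly one classical solution $U$. It is given by \eqref{defU}, and
\begin{equation}\label{bounds}
\sup_{t,m}\Big(\norm{U(t,\cdot,m)}_{2+\alpha}+\Big\|\dm U(t,\cdot,m,\cdot)\Big\|_{2+\alpha,2+\alpha}\Big)<\infty.
\end{equation}
\end{thm}

\begin{rem}
This contains the main theorem of \cite{R}, where it is also assumed that $H_{pp}$ is positive definite and bounded and that $\dm F$, $\dm G$ are Lipschitz in $m$. By \eqref{segment}, the bound \eqref{bounds} includes the estimate $\norm{U(t,\cdot,m)-U(t,\cdot,m')}_{2+\alpha}\le C\dw(m,m')$ proved there. One might read the two-variable norms in (iv) in a weaker way, as bounds on the relevant derivatives in $\cC^\alpha(\Omega\times\Omega)$. In that case (iv) holds in our sense with $\alpha/2$ in place of $\alpha$, because $\min(h,k)^\alpha\le h^{\alpha/2}k^{\alpha/2}$, and the theorem still applies.
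\end{rem}

\section{Preliminary estimates and Fokker--Planck equation}\label{s:linear}

Fix $q>\frac{d+2}{1-\alpha}$. For $0\le s\le t\le T$, let $W(s,t)$ be the Sobolev space of functions $z$ with $z,\partial_tz,Dz,D^2z\in L^q((s,t)\times\Omega)$ and $aDz\cdot\nu=0$ on the lateral boundary.

\emph{Throughout, a function or a flow of measures given on $[s,t]$ is extended to $[0,T]$ by its value at $s$ on the left and by its value at $t$ on the right.} We use the Banach spaces
\[
X=\cC([0,T];\cC^1),\qquad Y=\cC(Q_T)\times\cC^2_N,\qquad Z=\{z:\ z,Dz\in\cC^{\frac\alpha2,\alpha}(Q_T)\}.
\]
The embedding $Z\subset X$ is compact. For a drift $b\in\cC(Q_T;\R^d)$ we set
\[
L_bz=-\partial_tz-Az+b\cdot Dz.
\]
The next lemma lists the textbook facts that we need.

\begin{lem}\label{classical}
The following statements hold, with constants independent of $s$ and $t$.
\begin{itemize}
\item[(a)] For $(f,\xi)\in Y$ there is a unique $z\in W(s,t)$ with $L_bz=f$ and $z(t)=\xi$. We denote it by $R^b_{s,t}(f,\xi)$; if $s=t$ it is just $\xi$. With $C$ depending on $b$ only through a bound on $\norm{b}_\infty$,
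\[
\norm{z}_{W(s,t)}+\norm{z}_Z\le C\big(\norm{f}_{L^q((s,t)\times\Omega)}+\norm{\xi}_2\big).
\]
\item[(b)] If moreover $|b|_\alpha$, $|f|_\alpha$ and $\norm{\xi}_{2+\alpha}$ are finite, then $\partial_tz$ and $D^2z$ are continuous on $[s,t]\times\Omega$. With $C$ depending on $b$ only through a bound on $|b|_\alpha$,
\[
|z|_{2+\alpha}\le C\big(|f|_\alpha+\norm{\xi}_{2+\alpha}\big).
\]
\item[(c)] Every $z\in W(s,t)$ satisfies $z(s)\le\max_\Omega z(t)+(t-s)\norm{L_bz}_\infty$.
\item[(d)] $\cC^2_N$ is dense in $\cC(\Omega)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is the $L^q$ theory of the oblique derivative problem (\cite[\S IV.9]{LSU}, \cite[Theorem~2.1]{DHP}) together with the embedding \cite[Lemma~II.3.3]{LSU}. The estimate with drift follows from the one without by Gronwall's lemma. Part (b) is the Schauder estimate \cite[Theorem~5.1.21]{Lu}, after $b\cdot Dz$ is moved to the right-hand side and bounded by (a). The constants are uniform because the data can be extended to $[t-T,t]$. Part (c) is the weak maximum principle for the conormal problem, as $Az=\operatorname{div}(aDz)-\tilde b\cdot Dz$. For (d), the Neumann realization of $A$ in $\cC(\Omega)$ is sectorial and densely defined \cite[Section~3.1]{Lu}. So $n(n-A)^{-1}\xi\to\xi$ uniformly, and these functions are in $\cC^{2+\alpha}_N$ when $\xi\in\cC^\alpha$ \cite[Theorem~6.31]{GT}.
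\end{proof}

By (c) and (d), the operators $P^b_{s,t}\xi:=R^b_{s,t}(0,\xi)(s)$ extend to positive operators on $\cC(\Omega)$ that preserve constants. They satisfy Duhamel's formula, whose proof we recall.

\begin{lem}\label{duhamel}
For $s\le r\le t$ we have $P^b_{s,r}P^b_{r,t}=P^b_{s,t}$, and $t\mapsto P^b_{s,t}$ is strongly continuous. If $z\in W(s,t)$ and $L_bz$ is continuous on $[s,t]\times\Omega$, then
\[
z(s)=P^b_{s,t}z(t)+\int_s^tP^b_{s,r}\big(L_bz(r)\big)\,dr.
\]
\end{lem}

\begin{proof}
If $L_bz=0$, approximate $z(t)$ by elements of $\cC^2_N$ and use (c). This case gives the composition rule. Applying (c) to $\pm(R^b_{r,t}(0,\xi)-\xi)$ yields $\norm{P^b_{r,t}\xi-\xi}_\infty\le C(t-r)\norm{\xi}_2$, and strong continuity follows. It remains to consider $z=R^b_{s,t}(f,0)$. By (c), (d) and linearity we may take $f(r,x)=\phi(r)\eta(x)$ with $\phi$ continuous and $\eta\in\cC^2_N$. Then $\tau\mapsto\int_\tau^t\phi(r)P^b_{\tau,r}\eta\,dr$ lies in $W(s,t)$ by (a), and differentiation under the integral shows that it solves the same problem as $z$.
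\end{proof}

Let $\Theta=[0,T]\times\cP$, a compact connected metric space. For $\theta=(t_0,m_0)\in\Theta$ define the flow $m=m[b,\theta]\in\cC([0,T];\cP)$ by
\[
m(t)=(P^b_{t_0,t})^*m_0,\qquad t_0\le t\le T.
\]
For $t_0\le s\le t\le T$ and $z$ as in Lemma \ref{duhamel}, integration against $m(s)$ gives
\begin{equation}\label{duality}
\dual{m(s)}{z(s)}=\dual{m(t)}{z(t)}+\int_s^t\dual{m(r)}{L_bz(r)}\,dr.
\end{equation}
This is the weak formulation of the Fokker--Planck equation in \eqref{mfg}, with $b$ in place of $H_p(x,Du)$ and with its boundary condition. Taking $z=R^b_{t_0,t}(0,\xi)$ shows that $m[b,\theta]$ is the only weak solution starting from $m_0$.

The norm $\norm{\cdot}_{-2}$ separates the points of $\cP$, and $\norm{m-m'}_{-2}\le C\dw(m,m')$. By compactness the two distances on $\cP$ are uniformly equivalent. We therefore regard $\cC([0,T];\cP)$ as a convex subset of the Banach space
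\[
M=\cC\big([0,T];(\cC^2_N)^*\big).
\]

\begin{lem}\label{flow}
The map $(b,\theta)\mapsto m[b,\theta]\in M$ is continuous. It is Fr\'echet differentiable in $b\in\cC(Q_T;\R^d)$, and the derivative is continuous in $(b,\theta)$. The derivative $\rho$ in the direction $c$ vanishes for $t\le t_0$, and for $t\ge t_0$
\begin{equation}\label{rho}
\dual{\rho(t)}{\xi}=-\int_{t_0}^t\dual{m(s)}{c(s)\cdot DP^b_{s,t}\xi}\,ds,\qquad\xi\in\cC^2_N.
\end{equation}
\end{lem}

\begin{proof}
Let $z^b=R^b_{0,t}(0,\xi)\in Z$. With our convention on extensions,
\[
\dual{m(t)}{\xi}=\dual{m_0}{z^b(t_0)}\qquad\text{for all }t,t_0\in[0,T].
\]
The operator $Sz=-R^b_{0,t}(c\cdot Dz,0)$ on $Z$ is linear in $c$ and has norm at most $C\norm{c}_\infty$. Since $z^{b+c}=z^b+Sz^{b+c}$, for small $c$ we have
\[
z^{b+c}=z^b+Sz^b+S^2z^b+\cdots,
\]
with geometric convergence, uniformly in $t$ and in $\norm{\xi}_2\le1$. Thus the family of operators $\xi\mapsto z^b$, with the supremum over $t$ of the operator norm, is an analytic function of $b$, and in particular a $\cC^1$ function. The functional $z\mapsto\dual{m_0}{z(t_0)}$ depends continuously on $\theta$ in the norm of $Z^*$. This proves the regularity statements. Finally $\dual{\rho(t)}{\xi}=\dual{m_0}{(Sz^b)(t_0)}$, which is zero for $t\le t_0$ and gives \eqref{rho} by \eqref{duality}.
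\end{proof}

\section{Linearized system and Mean Field Games system}\label{s:mfg}

For $m\in\cC([0,T];\cP)$ we collect the two costs in
\[
\cF(m)=\big(F(\cdot,m(\cdot)),\,G(\cdot,m(T))\big)\in Y.
\]
For $\sigma\in M$ we define $\cF'(m)\sigma=(f,g)$ by
\[
f(t,x)=\Dual{\sigma(t)}{\dm F(x,m(t),\cdot)},\qquad g(x)=\Dual{\sigma(T)}{\dm G(x,m(T),\cdot)}.
\]
These pairings make sense by (v), and (iv) gives
\begin{equation}\label{Fprime}
|f|_\alpha+\norm{g}_{2+\alpha}\le C\sup_t\norm{\sigma(t)}_{-(2+\alpha)}\le C\norm{\sigma}_M.
\end{equation}
By (iv) and the Arzel\`a--Ascoli theorem, $\dm F$ and $\dm G$ are uniformly continuous on $\cP$ with values in $\cC(\Omega;\cC^2_N)$ and $\cC^2(\Omega;\cC^2_N)$ respectively. Differentiating the identity $aD_xG\cdot\nu=0$ in $m$ shows that $\dm G$, and hence $g$, satisfies the Neumann condition in $x$. So $\cF'(m)$ is a bounded operator from $M$ to $Y$, norm continuous in $m$. By \eqref{segment},
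\begin{equation}\label{Fdiff}
\cF(m')-\cF(m)=\cF'(m)(m'-m)+o(\norm{m'-m}_M).
\end{equation}

For $u\in X$ and $\theta=(t_0,m_0)\in\Theta$, put
\[
b=H_p(\cdot,Du),\qquad m=m[b,\theta],\qquad\Phi(u,\theta)=R^0_{t_0,T}\big(\cF(m)-(H(\cdot,Du),0)\big).
\]
Then $u=\Phi(u,\theta)$ means precisely that $u\in W(t_0,T)$ and $(u,m)$ solves \eqref{mfg} on $[t_0,T]$, the equation for $m$ being understood as \eqref{duality}.

The function $R^0_{t_0,T}(f,g)$ is obtained from $R^0_{0,T}(f,g)\in Z$ by freezing it before time $t_0$. Hence $R^0_{t_0,T}:Y\to X$ is compact and norm continuous in $t_0$. The maps $u\mapsto H(\cdot,Du)$ and $u\mapsto H_p(\cdot,Du)$ are $\cC^1$ from $X$ to the continuous functions on $Q_T$. By Lemma \ref{flow} and \eqref{Fdiff}, the map $\Phi:X\times\Theta\to X$ is continuous and has a continuous derivative
\[
\partial_u\Phi(u,\theta)\,v=R^0_{t_0,T}\big(\cF'(m)\rho_v-(b\cdot Dv,0)\big),
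\]
which is a compact operator on $X$. Here $\rho_v$ is given by \eqref{rho} with $c=H_{pp}(\cdot,Du)Dv$. Moving the drift to the left-hand side, we find for $k\in Y$
\begin{equation}\label{lin}
(I-\partial_u\Phi)v=R^0_{t_0,T}k\quad\Longleftrightarrow\quad v=R^b_{t_0,T}\big(\cF'(m)\rho_v+k\big).
\end{equation}
This is the linearized system. The next proof is the only place where we use monotonicity and convexity.

\begin{prop}\label{invertible}
For every $(u,\theta)\in X\times\Theta$, the operator $I-\partial_u\Phi(u,\theta)$ is invertible on $X$.
\end{prop}

\begin{proof}
By the Fredholm alternative it suffices to prove injectivity. Let $v$ be in the kernel, so that $v=R^b_{t_0,T}\cF'(m)\rho_v$, and let $c=H_{pp}(\cdot,Du)Dv$. For $\eps>0$ put
\[
m_\eps=m[b+\eps c,\theta],\qquad(f_\eps,g_\eps)=\frac{\cF(m_\eps)-\cF(m)}{\eps},\qquad v_\eps=R^b_{t_0,T}(f_\eps,g_\eps).
\]
By Lemma \ref{flow} and \eqref{Fdiff}, $v_\eps\to v$ in $X$ as $\eps\to0$. Use $v_\eps$ in \eqref{duality} on $[t_0,T]$, once for $m$ and once for $m_\eps$. The two flows start from $m_0$, and $L_{b+\eps c}v_\eps=f_\eps+\eps c\cdot Dv_\eps$. Subtracting, we obtain
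\[
\eps\int_{t_0}^T\dual{m_\eps}{c\cdot Dv_\eps}\,dt=-\int_{t_0}^T\dual{m_\eps-m}{f_\eps}\,dt-\dual{m_\eps(T)-m(T)}{g_\eps}\le0
\]
by (iii). Dividing by $\eps$ and letting $\eps\to0$ gives
\[
\int_{t_0}^T\dual{m}{H_{pp}(\cdot,Du)Dv\cdot Dv}\,dt\le0.
\]
As $H_{pp}$ is symmetric and nonnegative, $c=0$ almost everywhere on $[t_0,T]\times\Omega$ for the measure $m(t,dx)\,dt$. Then $\rho_v=0$ by \eqref{rho}, and so $v=0$.
\end{proof}

\begin{prop}\label{solve}
For each $\theta\in\Theta$ the map $\Phi(\cdot,\theta)$ has exactly one fixed point $u_\theta$, and $\theta\mapsto u_\theta\in X$ is continuous. Moreover $|u_\theta|_{2+\alpha}\le C$ uniformly in $\theta$, and $\partial_tu_\theta$, $D^2u_\theta$ are continuous on $[t_0,T]\times\Omega$.
\end{prop}

\begin{proof}
\emph{Step 1: Compactness.} Let $\Sigma=\{(u,\theta):u=\Phi(u,\theta)\}$, a closed subset of $X\times\Theta$. For $(u,\theta)\in\Sigma$ write $H(x,Du)=H(x,0)+\beta\cdot Du$, where $\beta=\int_0^1H_p(x,\tau Du)\,d\tau$ is bounded by $\norm{H_p}_\infty$. Then
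\[
u=R^\beta_{t_0,T}\big(\cF(m)-(H(\cdot,0),0)\big),
\]
so $\norm{u}_Z\le C$ by Lemma \ref{classical}(a), and $\Sigma$ is compact. It also follows that $|H(\cdot,Du)|_\alpha\le C$. Lemma \ref{classical}(b), applied to $u=\Phi(u,\theta)$, now gives the stated regularity.

\emph{Step 2: Counting the solutions.} Let $(\bar u,\bar\theta)\in\Sigma$. By Proposition \ref{invertible} the implicit function theorem applies: each small enough ball centred at $\bar u$ contains exactly one fixed point of $\Phi(\cdot,\theta)$, for all $\theta$ near $\bar\theta$. (The usual proof by contraction allows the parameter to lie in a metric space.)

Now fix any $\bar\theta\in\Theta$. Its fixed points form a compact discrete set, so there are finitely many, possibly none. Surround them by disjoint open balls as above. Since $\Sigma$ is compact, there is no fixed point outside these balls for $\theta$ near $\bar\theta$. So the number of fixed points is locally constant, hence constant on the connected space $\Theta$. For $t_0=T$ the map $\Phi(\cdot,\theta)$ is identically equal to $G(\cdot,m_0)$, so this number is one. Finally $\theta\mapsto u_\theta$ is continuous because its graph $\Sigma$ is compact.
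\end{proof}

We may now define $U(t_0,\cdot,m_0)=u_\theta(t_0)$. This is a continuous function of $\theta$ with values in $\cC^1$, and it is bounded in $\cC^{2+\alpha}_N$. Hence $U$, $D_xU$ and $D^2_xU$ are continuous. If $(u,m)$ is the solution starting from $\theta$, its restriction to $[s,T]$ is the solution starting from $(s,m(s))$. Therefore
\begin{equation}\label{dpp}
U(s,\cdot,m(s))=u(s),\qquad t_0\le s\le T.
\end{equation}

\section{Differentiability of $U$ with respect to the measure}\label{s:diff}

\begin{prop}\label{diff}
The function $U$ is of class $\cC^1$ in $m$ and satisfies \eqref{bounds}. The derivatives $\dm U$, $D_mU$, $D_yD_mU$ are continuous in all their arguments, and $\dm U$ satisfies the Neumann condition in $x$ and in $y$.
\end{prop}

\begin{proof}
Fix $\theta=(t_0,m_0)$. Let $u=u_\theta$, $b=H_p(\cdot,Du)$, $m=m[b,\theta]$, and write $\partial_u\Phi$ for $\partial_u\Phi(u,\theta)$. Given a finite signed measure $\mu_0$, define $\mu\in M$, $v\in X$ and $\cK_\theta\mu_0$ by
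\begin{equation}\label{defK}
\mu(t)=(P^b_{t_0,t})^*\mu_0,\qquad v=(I-\partial_u\Phi)^{-1}R^0_{t_0,T}\cF'(m)\mu,\qquad\cK_\theta\mu_0=v(t_0).
\end{equation}

\emph{Step 1: Directional derivatives.} Let $\mu_0=m_0'-m_0$ with $m_0'\in\cP$. Put $\theta_\eps=(t_0,m_0+\eps\mu_0)$ and $u_\eps=u_{\theta_\eps}$. We have $m[b,\theta_\eps]=m+\eps\mu$, and $u_\eps\to u$ as $\eps\downarrow0$. By \eqref{Fdiff} and the continuity of the derivative of $\Phi$,
\begin{align*}
u_\eps-u&=\big[\Phi(u_\eps,\theta_\eps)-\Phi(u,\theta_\eps)\big]+\big[\Phi(u,\theta_\eps)-\Phi(u,\theta)\big]\\
&=\big(\partial_u\Phi+o(1)\big)(u_\eps-u)+\eps R^0_{t_0,T}\cF'(m)\mu+o(\eps),
\end{align*}
where $o(1)$ is small in operator norm. Hence $(u_\eps-u)/\eps\to v$ in $X$. In other words, the derivative of $U(t_0,\cdot,m_0)$ in the direction $\mu_0$ is $\cK_\theta\mu_0$.

\emph{Step 2: A bound for $\cK_\theta$.} We claim that, uniformly in $\theta$ and $\mu_0$,
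\begin{equation}\label{Kbound}
\norm{\cK_\theta\mu_0}_{2+\alpha}\le C\norm{\mu_0}_{-(2+\alpha)}.
\end{equation}
Let $\norm{\mu_0}_{-(2+\alpha)}\le1$. Since $|b|_\alpha\le C$, Lemma \ref{classical}(b) shows that the operators $P^b_{t_0,t}$ are uniformly bounded on $\cC^{2+\alpha}_N$. Thus $\sup_t\norm{\mu(t)}_{-(2+\alpha)}\le C$. The operators $(I-\partial_u\Phi)^{-1}$ and $v\mapsto\rho_v$ depend continuously on $\theta$, so they are bounded on the compact set $\Theta$. With \eqref{Fprime} this gives $\norm{v}_X+\norm{\rho_v}_M\le C$. By \eqref{lin},
\[
v=R^b_{t_0,T}\cF'(m)(\rho_v+\mu).
\]
Then \eqref{Fprime} and Lemma \ref{classical}(b) yield $|v|_{2+\alpha}\le C$ and $v(t_0)\in\cC^{2+\alpha}_N$, which proves the claim.

\emph{Step 3: Dirac masses.} Let $E$ be the closure of the signed measures in $(\cC^{2+\alpha}_N)^*$. By \eqref{Kbound}, $\cK_\theta$ extends to a bounded linear operator from $E$ to $\cC^{2+\alpha}_N$. Taylor's formula shows that $y\mapsto\delta_y$ belongs to $\cC^{2+\alpha}(\Omega;E)$, its derivatives being the functionals $\xi\mapsto D^j\xi(y)$, $j=1,2$. Its conormal derivative at $y\in\partial\Omega$ is the functional $\xi\mapsto a(y)D\xi(y)\cdot\nu(y)$, which is zero by the definition of $\cC^{2+\alpha}_N$. Consequently
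\[
K(t_0,x,m_0,y):=(\cK_\theta\delta_y)(x)
\]
is bounded in the norm $\norm{\cdot}_{2+\alpha,2+\alpha}$, uniformly in $\theta$, and satisfies the Neumann condition in both variables.

For $\mu_0=\delta_y$ we have $\mu=m[b,(t_0,\delta_y)]$, so every factor in \eqref{defK} is continuous in $(\theta,y)$. Hence $K$ is continuous. By the H\"older bound, so are $D_yK$ and $D_y^2K$.

Since $\mu_0=\int\delta_y\,\mu_0(dy)$ as an integral in $E$, we have $\cK_\theta\mu_0=\int K(t_0,\cdot,m_0,y)\,\mu_0(dy)$. Also $\cK_\theta m_0=0$, because $\cF'(m)m=0$ by the normalization of $\dm F$ and $\dm G$. Together with Step 1, this shows that $K=\dm U$.
\end{proof}

\section{Solvability of the Master Equation}\label{s:master}

Existence and uniqueness both follow from a chain rule along the flow.

\begin{lem}\label{chain}
Let $V(t,x,m)$ be of class $\cC^1$ in $m$, and assume that $(t,x,m)\mapsto\dm V(t,x,m,\cdot)$ is continuous with values in $\cC^2_N$. Let $m=m[b,\theta]$ and $t\in[t_0,T]$. Then, as $s\to t$ in $[t_0,T]$,
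\[
\frac{V(s,x,m(s))-V(s,x,m(t))}{s-t}\longrightarrow\Dual{m(t)}{(A-b(t)\cdot D)\dm V(t,x,m(t),\cdot)},
\]
where $A$ and $D$ act on the last variable.
\end{lem}

\begin{proof}
By \eqref{segment} the numerator is $\dual{m(s)-m(t)}{\eta_s}$, where
\[
\eta_s=\int_0^1\dm V\big(s,x,m(t)+\tau(m(s)-m(t)),\cdot\big)\,d\tau\in\cC^2_N.
\]
By \eqref{duality} with the time-independent test function $\eta_s$, it equals $\int_t^s\dual{m(r)}{A\eta_s-b(r)\cdot D\eta_s}\,dr$. The conclusion follows because $\eta_s\to\dm V(t,x,m(t),\cdot)$ in $\cC^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\theta=(t_0,m_0)$ with $t_0<T$, and let $u=u_\theta$, $b=H_p(\cdot,Du)$, $m=m[b,\theta]$.

\emph{Existence.} In view of Propositions \ref{solve} and \ref{diff}, only the time derivative and the equation itself remain to be checked. By \eqref{dpp}, for $s>t_0$,
\[
U(s,x,m_0)-U(t_0,x,m_0)=\big[u(s,x)-u(t_0,x)\big]-\big[U(s,x,m(s))-U(s,x,m_0)\big].
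\]
Divide by $s-t_0$ and let $s\downarrow t_0$. The equation for $u$ and Lemma \ref{chain} show that $U$ has a right time derivative at $(t_0,x,m_0)$, equal to
\[
-AU+H(x,D_xU)-F(x,m_0)-\Dual{m_0}{\big(A-H_p(\cdot,D_xU(t_0,\cdot,m_0))\cdot D\big)\dm U(t_0,x,m_0,\cdot)}.
\]
This expression is continuous on $[0,T]\times\Omega\times\cP$. A continuous function with a continuous right derivative is $\cC^1$. So $\partial_tU$ exists and is given by this formula, which is the equation in \eqref{master}.

\emph{Uniqueness.} Let $V$ be a classical solution, and evaluate it along the same flow: $\tilde u(t,x)=V(t,x,m(t))$. By Lemma \ref{chain} and the equation for $V$, the function $\tilde u$ is $\cC^1$ in time on $[t_0,T]$ and
\begin{multline*}
-\partial_t\tilde u-A\tilde u+H(x,D\tilde u)-F(x,m(t))\\
=\Dual{m(t)}{D_mV(t,x,m(t),\cdot)\cdot\big(H_p(\cdot,Du(t))-H_p(\cdot,D\tilde u(t))\big)}.
\end{multline*}
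The continuous functions $D_mV$, $D\tilde u$ and $Du$ are bounded. Hence $w=\tilde u-u$, which belongs to $W(t_0,T)$, satisfies
\[
w(T)=0,\qquad|L_0w(t,x)|\le C\norm{Dw(t)}_\infty.
\]
Lemma \ref{classical}(a) on the interval $[t,T]$ gives
\[
\norm{w(t)}_1^q\le C\int_t^T\norm{w(s)}_1^q\,ds,\qquad t_0\le t\le T.
\]
By Gronwall's lemma $w=0$. At $t=t_0$ this says that $V(t_0,\cdot,m_0)=U(t_0,\cdot,m_0)$.
\end{proof}

\end{document}
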